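\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Periodic modules and commuting idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the periodicity theorems of Bazzoni,
Cort\'es-Izurdiaga and Estrada. Every direct limit is the quotient of a
direct sum by the images of a family of commuting idempotents. With this
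presentation, their theorem on direct limits follows from one application
of Zorn's lemma, with no reduction to well ordered chains, no filtrations
and no higher Ext groups. The same argument shows at once that acyclic
complexes of cotorsion modules have cotorsion cycles and that complexes of
cotorsion modules are dg-cotorsion. We also give a short proof of their
splitting theorem for locally split periodic sequences.
\end{abstract}

\maketitle

\section*{Introduction}

We fix a unital associative ring $R$ and work with right $R$-modules.

Given a class of modules $\C$, a module $M$ is \emph{$\C$-periodic} if there
is an exact sequence $0\to M\to C\to M\to 0$ with $C\in\C$. It is
\emph{pure $\C$-periodic} if the sequence can be chosen pure. The purpose of
this paper is to simplify the proofs of the theorems on these modules
obtained by Bazzoni, Cort\'es-Izurdiaga and Estrada in \cite{BCE}. We quote
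the published version; in the 2017 preprint the section numbers are lower
by one.

The subject began with Benson and Goodearl \cite{BG}, who proved that a flat
module which is periodic with respect to the projectives is projective.
Simson \cite{Sim} found the pure version, and Neeman \cite{Nee} a version
for complexes. The first part of \cite{BCE} derives the results of
\cite{BG} and \cite{Sim} from the following statement.

\begin{thm}[{\cite[Theorem 1.1]{BCE}}]\label{I:split}
Let $G$ be a direct sum of countably generated modules. An exact sequence
$0\to M\hookrightarrow G\xrightarrow{g}M\to 0$ splits whenever $g$ is
locally split.
\end{thm}

Our main concern is the second part of \cite{BCE}, which rests on a theorem
about direct limits. We prove it in the following form.

\begin{thm}\label{I:limits}
Let $\A$ be a class of modules closed under direct limits, and let $M$ be an
$\A^\perp$-periodic module. Then $\A\cap{}^\perp M$ is closed under direct
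limits.
\end{thm}

In \cite[Theorem 4.7]{BCE} it is assumed that $(\A,\A^\perp)$ is a
hereditary cotorsion pair and that $\A$ is closed under pure epimorphic
images. Such a class is closed under direct limits, so Theorem
\ref{I:limits} contains that result. We also recover all five assertions of
\cite[Theorem 1.2]{BCE} (Proposition \ref{P:applications}), among them that
modules periodic with respect to the cotorsion modules are cotorsion. For
complexes we obtain the following.

\begin{thm}[{\cite[Theorem 1.3]{BCE}}]\label{I:complexes}
Let $C$ be a complex of cotorsion modules.
\begin{enumerate}
\item If $C$ is acyclic, then its cycles are cotorsion.
\item If $F$ is an acyclic complex with flat cycles, then all chain maps
$F\to C$ are null-homotopic. That is, $C$ is dg-cotorsion.
\end{enumerate}
\end{thm}

The closest earlier arguments are those of \v S\v tov\'\i\v cek
\cite[Proposition 5.3]{Sto}, Gillespie \cite[Proposition 3.1]{Gil} and
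\cite[Section 4]{BCE}, and the streamlined categorical version of
Positselski and \v S\v tov\'\i\v cek \cite[Sections 8 and 9]{PS}. They
follow a common plan, with nested transfinite arguments. Direct systems are
first reduced to well ordered chains by \cite[Corollary 1.7]{AR}, which is
itself an induction on cardinality. The kernel of the canonical presentation
of the limit of a chain is then built from continuous chains of submodules.
Finally, Eklof's lemma \cite{Ekl}, another transfinite induction, is applied
to these chains. To reach Theorem \ref{I:complexes}(2), the paper \cite{BCE}
also uses the completeness of the flat cotorsion pair of complexes.

We change the presentation of the limit, and this makes these steps
unnecessary. We write it as $Y/\sum_i p_iY$, where $Y$ is a direct sum of
members of the system and the $p_i$ are commuting idempotents (Lemma
\ref{L:presentation}). The relations $p_iY$ can then be added one at a time,
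in any order, and an explicit formula extends null-homotopies at each step.
A single maximality argument finishes the proof (Lemma \ref{L:Zorn}). It
applies to modules and to complexes alike, and it uses no result on
cotorsion pairs.

Several ingredients have precedents. Comparing a quotient with its module of
relations is common to all the proofs cited above, and extending partial
solutions is the mechanism of Baer's criterion and of Eklof's lemma. Ideals
generated by commuting idempotents were used to compute homological
dimensions by Pierce \cite{Pie} and Osofsky \cite{Oso}. Flat complexes are
treated as direct limits of projective ones, for a similar purpose, in
\cite[Section 3]{Gil}. Our proof of Theorem \ref{I:split} is independent of
the rest. It combines Kaplansky's countable closure argument \cite{Kap} with
the stepwise construction of homotopies, in the spirit of \cite{Nee} and
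\cite{Emm}. The correction of local sections in Lemma \ref{L:countable} is
the usual device for locally split maps.

\section{Preliminaries}

For a class of modules $\A$, we write $\A^\perp$ for the class of modules
$B$ with $\Ext^1_R(A,B)=0$ for all $A\in\A$. Similarly, ${}^\perp M$
consists of the modules $X$ with $\Ext^1_R(X,M)=0$. A module is
\emph{cotorsion} if it lies in the right orthogonal of the flat modules, and
\emph{absolutely pure} if it lies in that of the finitely presented modules.
An epimorphism $g\colon G\to M$ is \emph{locally split} if for every
$y\in M$ some homomorphism $t\colon M\to G$ satisfies $gt(y)=y$.

\subsection{Direct limits and purity}\label{S:facts}
We use the following textbook facts; see \cite{GT}. Every module is a direct
limit of finitely presented modules, and every flat module is a direct limit
of projective modules. The canonical map $\bigoplus X_i\to\varinjlim X_i$ is
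a pure epimorphism, and a directed union of direct summands is a pure
submodule. Finally, $\Ext^1_R(-,B)$ turns direct sums into products.

\subsection{Chain complexes}
For complexes $X$ and $C$, let $\Hom(X,C)$ be the complex of graded maps:
\[
\Hom(X,C)_n=\prod_m\Hom_R(X_m,C_{m+n}),\qquad \partial f=df-(-1)^nfd .
\]
Its homology in degree $0$ is the group of homotopy classes of chain maps
$X\to C$. It is acyclic when $X$ is contractible. Modules are regarded as
complexes concentrated in degree $0$.

\begin{lem}\label{L:Ext}
Let $C$ be an acyclic complex with cycles $Z_nC$, and let $X$ be a module
with $\Ext^1_R(X,C_n)=0$ for all $n$. Then $\Hom(X,C)$ is acyclic if and
only if $\Ext^1_R(X,Z_nC)=0$ for all $n$.
\end{lem}

\begin{proof}
The sequence $0\to Z_{n+1}C\to C_{n+1}\to Z_nC\to 0$ identifies
$\Ext^1_R(X,Z_{n+1}C)$ with the cokernel of
$\Hom_R(X,C_{n+1})\to\Hom_R(X,Z_nC)$. This cokernel is $H_n\Hom(X,C)$.
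\end{proof}

Splicing copies of an exact sequence $0\to M\to B\to M\to 0$ gives an
acyclic complex $\cdots\to B\to B\to\cdots$ whose cycles are all $M$. We
call it the \emph{spliced complex} of the sequence.

A module is \emph{Gorenstein injective} if it is a cycle of an acyclic
complex $C$ of injective modules such that $\Hom(E,C)$ is acyclic for every
injective module $E$.

\section{Locally split epimorphisms and periodic modules}

In this section we prove Theorem \ref{I:split}. Fix an exact sequence
$0\to M\hookrightarrow G\xrightarrow{g}M\to 0$ with $g$ locally split. Let
$d$ denote $g$ regarded as an endomorphism of $G$, so that
$\Ker d=M=d(G)$. We shall find an endomorphism $h$ of $G$ with $dh+hd=1$,
beginning with countably generated submodules.

\begin{lem}\label{L:countable}
Let $N$ be a countably generated submodule of $G$ with $d(N)\subseteq N$.
Then there is a homomorphism $k\colon N\to G$ such that $dk+kd$ is the
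inclusion of $N$.
\end{lem}

\begin{proof}
For $s\colon M\to G$, put $\Fix(s)=\{y\in M\mid ds(y)=y\}$. Given $s$ and
$y\in M$, choose $t\colon M\to G$ with $y-ds(y)\in\Fix(t)$. Then
$s'=s+t(1-ds)$ agrees with $s$ on $\Fix(s)$, and $\Fix(s')$ contains both
$\Fix(s)$ and $y$.

Let $x_0,x_1,\dots$ generate $N$. Starting from $s_0=0$, we apply this
correction repeatedly. We obtain $s_{2n+1}$ from $s_{2n}$ by using
$y=d(x_n)$. We then obtain $s_{2n+2}$ by using $y=x_n-s_{2n+1}d(x_n)$, which
lies in $\Ker d=M$.

The restrictions of the $s_m$ to the increasing submodules $\Fix(s_m)$ glue
to a homomorphism $s\colon L\to G$, where $L=\bigcup_m\Fix(s_m)$, and $ds$ is
the identity on $L$. By construction, both $d$ and $1-sd$ map $N$ into $L$.
So we can define $k=s(1-sd)$ on $N$. Then $dk=1-sd$ and $kd=sd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I:split}]
Write $G=\bigoplus_{i\in I}G_i$ with each $G_i$ countably generated, and put
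$G_J=\bigoplus_{j\in J}G_j$ for $J\subseteq I$. Consider the pairs $(J,h)$
such that $d(G_J)\subseteq G_J$ and $h\colon G_J\to G$ satisfies $dh+hd=1$
on $G_J$. They are ordered by extension, and Zorn's lemma gives a maximal
pair $(J,h)$.

Suppose that $i\in I\setminus J$. Choose countable sets
$\{i\}=K_0\subseteq K_1\subseteq\cdots$ with
$d(G_{K_n})\subseteq G_{K_{n+1}}$. Their union $K$ is countable and
satisfies $d(G_K)\subseteq G_K$. Extend $h$ by zero to $G$, and put
$v=1-dh-hd$. Then $v$ commutes with $d$ and vanishes on $G_J$. Hence
$N=v(G_{J\cup K})=v(G_K)$ is countably generated and $d(N)\subseteq N$.

Take $k\colon N\to G$ as in Lemma \ref{L:countable}. The map $h'=h+kv$ on
$G_{J\cup K}$ agrees with $h$ on $G_J$, and
\[
dh'+h'd=(1-v)+(dk+kd)v=1 .
\]
This contradicts maximality, so $J=I$. Since $d$ vanishes on $M$, the
restriction of $h$ to $M$ is a section of $g$.
\end{proof}

The theorems of Benson and Goodearl and of Simson are special cases of the
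next corollary, which is also in \cite{BCE}. Here $\Add(\mathcal P)$ is the
class of direct summands of direct sums of modules in $\mathcal P$.

\begin{cor}
If $\mathcal P$ is a class of finitely presented modules, then
$\Add(\mathcal P)$ contains all pure $\Add(\mathcal P)$-periodic modules.
\end{cor}

\begin{proof}
Let $0\to M\hookrightarrow G\xrightarrow{g}M\to 0$ be pure, where $G$ is a
summand of a direct sum $Q$ of modules in $\mathcal P$. By Kaplansky's
theorem \cite{Kap}, a summand of a direct sum of countably generated modules
is again such a direct sum. So it suffices to show that $g$ is locally split.

Let $y\in M$, and let $Q_0$ be a finite subsum of $Q$ containing $y$. As $M$
is pure in $Q$, the natural map $Q_0/yR\to Q/M$ lifts to
$\ell\colon Q_0/yR\to Q$. Then $r(x)=x-\ell(x+yR)$ defines
$r\colon Q_0\to M$ with $r(y)=y$. Lift $r$ along the pure epimorphism $g$ to
$r'\colon Q_0\to G$. Composing the projection $M\to Q_0$ with $r'$ gives
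$t\colon M\to G$ with $gt(y)=y$.
\end{proof}

\section{Periodic modules and direct limits}

Given a family $(p_i)_{i\in I}$ of chain endomorphisms of a complex $Y$, we
consider the subcomplexes
\[
N_J=\sum_{j\in J}p_jY\qquad(J\subseteq I).
\]
The first lemma presents an arbitrary direct limit in these terms.

\begin{lem}\label{L:presentation}
Let $(X_i)_{i\in I}$ be a direct system of complexes. There are a direct sum
$Y$ of copies of the $X_i$ and commuting idempotent chain endomorphisms
$(p_i)_{i\in I}$ of $Y$ such that:
\begin{enumerate}
\item $Y/N_I\cong\varinjlim X_i$;
\item each $Y/N_J$ is a direct sum of direct limits of complexes taken among
the $X_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The letters $\sigma$ and $\tau$ denote finite subsets of $I$. By recursion on
$|\sigma|$, choose $u(\sigma)\in I$ above the elements of $\sigma$ and above
all $u(\tau)$ with $\tau\subsetneq\sigma$. The map $u$ is order preserving
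and cofinal. So the complexes $X_\sigma=X_{u(\sigma)}$ form a direct system
with the same limit as the given one.

Put $Y=\bigoplus_\sigma X_\sigma$. Let $e_i\colon Y\to Y$ send each summand
$X_\sigma$ to the summand $X_{\sigma\cup\{i\}}$ by the transition map.
Clearly $e_i^2=e_i$ and $e_ie_j=e_je_i$. Put $p_i=1-e_i$.

Factoring out $N_J$ identifies each element of a summand with its images
under the transition maps that add elements of $J$ to the index. These maps
do not change the part $\tau$ of the index lying outside $J$. Therefore
\[
Y/N_J\;\cong\;\bigoplus_{\tau\subseteq I\setminus J}\
\varinjlim_{\sigma\subseteq J}X_{\tau\cup\sigma}.
\]
This proves (2), and the case $J=I$ is (1).
\end{proof}

The second lemma is the heart of the proof.

\begin{lem}\label{L:Zorn}
Let $Y$ and $C$ be complexes, and let $(p_i)_{i\in I}$ be commuting
idempotent chain endomorphisms of $Y$. Assume that $\Hom(Y,C)$ is acyclic
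and that, for each $J\subseteq I$, every graded map $N_J\to C$ extends to
$Y$. Then $\Hom(Y/N_I,C)$ is acyclic.
\end{lem}

\begin{proof}
Consider the pairs $(J,s)$, where $J\subseteq I$ and $s$ is a function
assigning to every homogeneous cycle $f$ of $\Hom(N_J,C)$ a graded map
$s(f)\colon N_J\to C$ with $\partial s(f)=f$. No additivity is required of
$s$. Put $(J,s)\le(J',s')$ if $J\subseteq J'$ and
\[
s'(f)|_{N_J}=s(f|_{N_J})\qquad\text{for all cycles $f$ of }\Hom(N_{J'},C).
\]
The pair $(\varnothing,0)$ is of this kind. A chain $(J_a,s_a)$ has an upper
bound: for $J=\bigcup J_a$ we have $N_J=\bigcup N_{J_a}$, and for each cycle
$f$ on $N_J$ the maps $s_a(f|_{N_{J_a}})$ glue. By Zorn's lemma there is a
maximal pair $(J,s)$.

The existence of $s$ says that $\Hom(N_J,C)$ is acyclic. By hypothesis the
sequence
\[
0\to\Hom(Y/N_J,C)\to\Hom(Y,C)\to\Hom(N_J,C)\to 0
\]
is exact, so $\Hom(Y/N_J,C)$ is acyclic too. It remains to show that $J=I$.

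Suppose that $i\in I\setminus J$, and put $p=p_i$ and $J'=J\cup\{i\}$. Then
$N_{J'}=N_J+pY$, and $pN_J\subseteq N_J$ because the idempotents commute.
Given a cycle $f$ of $\Hom(N_{J'},C)$, extend $s(f|_{N_J})$ to a graded map
$h\colon Y\to C$. Since $f=\partial h$ on $N_J$, the cycle
$(f-\partial h)p\colon Y\to C$ vanishes on $N_J$. By the acyclicity of
$\Hom(Y/N_J,C)$, it equals $\partial k$ for some $k\colon Y\to C$ vanishing
on $N_J$. Now
\[
\partial(h+k)=\partial h+(f-\partial h)p .
\]
The right-hand side agrees with $f$ on $N_J$, where its second term is zero,
and on $pY$, where $p$ is the identity. Hence $s'(f)=(h+k)|_{N_{J'}}$
satisfies $\partial s'(f)=f$ and extends $s(f|_{N_J})$. Making this choice
for every $f$ gives a pair $(J',s')>(J,s)$, a contradiction.
\end{proof}

\begin{rem}
The pairs $(J,s)$ treat all cycles simultaneously. This makes the acyclicity
of $\Hom(Y/N_J,C)$ available for the new cycle $(f-\partial h)p$, and it is
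the reason why no second induction is needed.
\end{rem}

The two lemmas combine into the statement from which all the remaining
results follow.

\begin{thm}\label{T:main}
Let $C$ be a complex, and let $(X_i)_{i\in I}$ be a direct system of
complexes such that every $\Hom(X_i,C)$ is acyclic. Assume one of the
following:
\begin{enumerate}
\item[(a)] the components of the $X_i$ lie in a class $\A$ closed under
direct limits, and those of $C$ lie in $\A^\perp$;
\item[(b)] the components of $C$ are pure injective.
\end{enumerate}
Then $\Hom(\varinjlim X_i,C)$ is acyclic.
\end{thm}

\begin{proof}
Take $Y$ and the $p_i$ from Lemma \ref{L:presentation}. The complex
$\Hom(Y,C)$ is a product of acyclic complexes, hence acyclic. By Lemma
\ref{L:Zorn}, we only need to extend homomorphisms $(N_J)_m\to C_n$ to $Y_m$.

In case (a), the module $(Y/N_J)_m$ is a direct sum of modules in $\A$, so
$\Ext^1_R((Y/N_J)_m,C_n)=0$. In case (b), note that $N_J$ is the directed
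union of the direct summands
$N_\sigma=\bigl(1-\prod_{j\in\sigma}(1-p_j)\bigr)Y$, for $\sigma\subseteq J$
finite. So $(N_J)_m$ is pure in $Y_m$. In both cases the extensions exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I:limits}]
Let $C$ be the spliced complex of an exact sequence $0\to M\to B\to M\to 0$
with $B\in\A^\perp$. By Lemma \ref{L:Ext}, a module $X\in\A$ lies in
${}^\perp M$ exactly when $\Hom(X,C)$ is acyclic. Now apply Theorem
\ref{T:main}(a).
\end{proof}

We next deduce the assertions of \cite[Theorem 1.2]{BCE}. In (2), the
cotorsion pair need not be hereditary.

\begin{prop}\label{P:applications}
Let $M$ be a module.
\begin{enumerate}
\item If $M$ is absolutely pure and periodic with respect to the injective
modules, then $M$ is injective.
\item If $M$ is $\B$-periodic, where $(\A,\B)$ is a cotorsion pair with $\A$
closed under pure epimorphic images, then $M$ is cotorsion. In particular,
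this holds if $M$ is periodic with respect to the cotorsion modules, or to
the injective modules.
\item If $M$ is Gorenstein injective and the finitely generated right ideals
of $R$ have finite flat dimension, then $M$ is injective. This applies to
all rings of finite weak global dimension.
\item If $M$ is Gorenstein injective and the finitely generated right ideals
of $R$ have finite injective dimension, then $M$ is injective.
\item If $M$ is pure periodic with respect to the pure injective modules,
then $M$ is pure injective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Theorem \ref{I:limits} to the class of all modules. As ${}^\perp M$
contains the finitely presented modules, it contains every module.

(2) The class $\A={}^\perp\B$ is closed under direct sums and pure
epimorphic images, hence under direct limits. By Theorem \ref{I:limits}, so
is $\A\cap{}^\perp M$. This class contains the projective modules, and
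therefore the flat ones. For the last sentence, apply the same argument to
the class $\A$ of flat modules, noting that injective modules are cotorsion.

(3) and (4). Let $C$ be a complex as in the definition of Gorenstein
injectivity, with $M$ among its cycles. Let $\W$ be the class of modules $X$
for which $\Hom(X,C)$ is acyclic. It contains the projective and the
injective modules, and it is closed under direct limits by Theorem
\ref{T:main}(b). Since $\Hom(-,C)$ is exact, if two terms of a short exact
sequence lie in $\W$, then so does the third.

Thus $\W$ contains the flat modules, and then all modules of finite flat or
finite injective dimension. Under either hypothesis it contains the finitely
generated right ideals. Hence it contains every right ideal $\mathfrak a$,
and so also $R/\mathfrak a$. Lemma \ref{L:Ext} gives
$\Ext^1_R(R/\mathfrak a,M)=0$, and $M$ is injective by Baer's criterion.

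(5) Let $C$ be the spliced complex of a pure exact sequence
$0\to M\to E\to M\to 0$ with $E$ pure injective. Purity says that
$\Hom(X,C)$ is acyclic for finitely presented $X$. By Theorem
\ref{T:main}(b), the same holds for $X=M$. So the identity of $M$ lifts to
$E$, and $M$ is a direct summand of $E$.
\end{proof}

\section{Complexes of cotorsion modules}

Both parts of Theorem \ref{I:complexes} are instances of Theorem
\ref{T:main}(a), with $\A$ the class of flat modules. For the second part we
use the standard analogue of Lazard's theorem for complexes
\cite[Theorem 4.1.3]{GR}: an acyclic complex with flat cycles is a direct
limit of projective complexes, that is, of contractible complexes of
projective modules.

\begin{proof}[Proof of Theorem \ref{I:complexes}]
(1) As $C$ is acyclic, so is $\Hom(P,C)$ for every projective module $P$. By
Theorem \ref{T:main}(a), $\Hom(X,C)$ is acyclic for every flat module $X$.
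Lemma \ref{L:Ext} gives $\Ext^1_R(X,Z_nC)=0$ for all $n$.

(2) Write $F=\varinjlim P_i$, where the $P_i$ are contractible complexes of
projective modules. Each $\Hom(P_i,C)$ is acyclic, so $\Hom(F,C)$ is acyclic
by Theorem \ref{T:main}(a). In particular, $H_0\Hom(F,C)=0$.
\end{proof}

\end{document}
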